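\documentclass[11pt,a4paper]{amsart}

\usepackage[a4paper,margin=2.35cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{Sharp Hausdorff--Young inequalities for oscillatory integral operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the high-frequency limit of the best constant in H\"ormander's $L^{p}\to L^{p'}$ inequality for oscillatory integral operators whose canonical relation is a graph. Asymptotically sharp dispersive estimates and entropic uncertainty relations for Schr\"odinger propagators follow.
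\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Two refinements of the Hausdorff--Young inequality have been known for about fifty years. The first gives its best constant. This was found by Babenko \cite{Babenko} in 1961 for even conjugate exponents and by Beckner \cite{Beckner} in 1975 for all exponents. In 1990, Lieb \cite{Lieb} extended the theory to Gaussian kernels. The second refinement allows variable coefficients. In 1973, H\"ormander \cite{Hormander73} proved a Hausdorff--Young inequality for oscillatory integral operators with nondegenerate phase, and in 1978, Asada and Fujiwara \cite{AF} proved the underlying $L^{2}$ bound for amplitudes without compact support. Neither argument identifies the constant.

Several sharp inequalities have since been carried beyond the Euclidean setting. In 2019, Cowling, Martini, M\"uller, and Parcet \cite{CMMP} studied local Hausdorff--Young constants on Lie groups. In 2020, Bennett, Bez, Buschenhenke, Cowling, and Flock \cite{BBBCF} proved that nonlinear Brascamp--Lieb inequalities, whose kernels are positive, hold locally with the constant of their linearization. In 2026, Qiu and Xiong \cite{QX} found the Hausdorff--Young constant of quantum Euclidean spaces, and Wu and Yang \cite{WY} found it for completely solvable and semisimple Lie groups. Sharp dispersive and entropic inequalities for quadratic phases appear in \cite{GL,GOT}. We know of no determination of the constant in H\"ormander's inequality for a general phase and any $1<p<2$.

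Let $1\leq p\leq2$ and $q=\frac{p}{p-1}$, and put
\[
 B_{p}=p^{\frac{1}{2p}}q^{-\frac{1}{2q}},\qquad B_{1}=1,\qquad \theta=\frac1p-\frac12 .
\]
With $\widehat f(\xi)=\int f(y)e^{-2\pi iy\cdot\xi}\,dy$, the theorem of Babenko and Beckner is the inequality
\begin{equation}\label{eq:Beckner}
 \|\widehat f\|_{L^{q}(\R^{d})}\leq B_{p}^{d}\|f\|_{L^{p}(\R^{d})},
\end{equation}
in which real Gaussians give equality. For smooth functions $\Phi$ and $a\not\equiv0$ on $\R^{d}\times\R^{d}$, with $\Phi$ real, let
\[
 T_{\lambda}f(x)=\int_{\R^{d}}e^{2\pi i\lambda\Phi(x,y)}a(x,y)f(y)\,dy .
\]
We write $\Phi_{x},\Phi_{y}$ for the partial gradients and $\Phi_{xy}=(\partial_{x_{j}}\partial_{y_{k}}\Phi)_{j,k}$. H\"ormander's inequality states that
\[
 \|T_{\lambda}\|_{p\to q}\leq C\lambda^{-d/q}
\]
if $a$ has compact support and $\det\Phi_{xy}\neq0$ on it.

Given $K\geq1$, we call $(\Phi,a)$ \emph{$K$-admissible} if the following conditions hold.
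\begin{enumerate}[\rm({A}1)]
\item $|\partial^{\alpha}\Phi|\leq K$ for $2\leq|\alpha|\leq2d+4$, and $|\partial^{\alpha}a|\leq K$ for $|\alpha|\leq2d+4$.
\item Each of the inequalities
\[
 |\Phi_{x}(x,y)-\Phi_{x}(x,y')|\geq K^{-1}|y-y'|,\qquad
 |\Phi_{y}(x,y)-\Phi_{y}(x',y)|\geq K^{-1}|x-x'|
\]
holds whenever its two points lie at distance less than $1/K$ from $\supp a$.
\end{enumerate}
Condition (A2) says, quantitatively, that the canonical relation of $\Phi$ is a graph near $\supp a$. Set
\[
 M_{p}=\sup_{\supp a}\,|a|\,|\det\Phi_{xy}|^{-1/q},\qquad \delta=\frac{1}{2d+18}.
\]

\begin{theorem}\label{thm:main}
There are constants $C$ and $\lambda_{0}$, depending only on $d$ and $K$, such that for every $K$-admissible pair, every $1\leq p\leq2$ and every $\lambda\geq\lambda_{0}$,
\[
 \Big|\lambda^{d/q}\|T_{\lambda}\|_{p\to q}-B_{p}^{d}M_{p}\Big|\leq C\lambda^{-\delta}.
\]
In particular, $\lambda^{d/q}\|T_{\lambda}\|_{p\to q}\to B_{p}^{d}M_{p}$ as $\lambda\to\infty$.
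\end{theorem}

Theorem \ref{thm:main} applies to each of H\"ormander's operators for which the two projections of the canonical relation are injective. This is automatic when the support is small. It also applies to all operators with bounded smooth amplitude and uniformly nondegenerate phase as in Lemma \ref{lem:classes}(ii). Without injectivity the formula can fail; see Section \ref{subsec:counter}. The case $p=1$ is trivial, and for $p=2$ the limit can be obtained from the semiclassical calculus \cite{Zworski}. Interpolation between these two cases does not produce the factor $B_{p}^{d}<1$. We do not claim that the exponent $\delta$ is optimal.

For isometries the amplitude drops out of the answer. Write $h(\rho)=-\int\rho\log\rho$ for the entropy of a bounded probability density, and let
\[
 \mathcal H(U)=\inf\big\{h(|f|^{2})+h(|Uf|^{2}):f\in\mathcal S(\R^{d}),\ \|f\|_{2}=1\big\}.
\]

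\begin{theorem}\label{thm:unitary}
Let $(\Phi,a)$ be $K$-admissible, with {\rm(A2)} valid on all of $\R^{2d}$, and put $J=\sup|\det\Phi_{xy}|$. Suppose that $\lambda\geq\lambda_{0}$ and that $U=\lambda^{d/2}T_{\lambda}$ is an isometry of $L^{2}(\R^{d})$. Then, for $1\leq p\leq2$,
\[
 \Big|\lambda^{-d\theta}\|U\|_{p\to q}-B_{p}^{d}J^{\theta}\Big|\leq C\lambda^{-\delta},
 \qquad
 \Big|\mathcal H(U)-d\log\frac{e}{2\lambda}+\log J\Big|\leq C\lambda^{-\delta/2}.
\]
Here $C$ and $\lambda_{0}$ depend only on $d$ and $K$.
\end{theorem}

The second estimate extends the sharp entropic uncertainty principle \cite{Beckner,BM} to nonlinear canonical transformations. Asymptotically, it exceeds the Maassen--Uffink type bound \cite{MU}, which uses only the supremum of the kernel, by $d\log(e/2)$.

Let $V$ be a smooth real function on $\R^{d}$ whose derivatives of order at least two are bounded. Let $U_{\hbar}(t)$ be the propagator of $i\hbar\partial_{t}u=-\frac12\hbar^{2}\Delta u+Vu$. For small $t>0$, let $S(t,x,y)$ be the action of the classical path from $y$ to $x$, and put $J(t)=\sup_{x,y}|\det(tS_{xy})|$.

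\begin{corollary}\label{cor:Schr}
There are $t_{0},c,C>0$ such that, if $0<t\leq t_{0}$, $0<\hbar\leq1$, $\hbar t\leq c$ and $1\leq p\leq2$, then
\begin{align*}
 \Big|(2\pi\hbar t)^{d\theta}\|U_{\hbar}(t)\|_{p\to q}-B_{p}^{d}J(t)^{\theta}\Big|&\leq C(\hbar t)^{\delta},\\
 \big|\mathcal H(U_{\hbar}(t))-d\log(\pi e\hbar t)+\log J(t)\big|&\leq C(\hbar t)^{\delta/2}.
\end{align*}
Moreover, $J(t)=1+O(t^{2})$, so that $(2\pi t)^{d\theta}\|U_{1}(t)\|_{p\to q}\to B_{p}^{d}$ as $t\downarrow0$.
\end{corollary}

The proof passes to Gaussian windows without loss in the constant and then freezes the coefficients. This technique is due to Qiu and Xiong \cite{QX} and was extended to crossed products by Wu and Yang \cite{WY}. Tight Gaussian localization for positive kernels was used earlier in \cite{BBBCF}. In \cite{QX,WY}, modulating the input leaves the norm of the output unchanged, and the proofs depend on this. The operator $T_{\lambda}$ has no such symmetry. We recover one by linearizing the phase at each output point $x$. The resulting windows are Gaussian in the coordinates $\Phi_{x}(x,y)$, so they depend on $x$. The main new step is an inequality for windows whose shape varies with their center, which lets us match them to a single family independent of $x$.

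Section \ref{sec:prelim} contains the Gaussian identities, the rescaling and two wave packet estimates. Section \ref{sec:local} proves the localization inequality. Section \ref{sec:main} applies it in both variables and proves Theorem \ref{thm:main}. Section \ref{sec:unitary} proves Theorem \ref{thm:unitary} and Corollary \ref{cor:Schr}. Section \ref{sec:examples} computes the constants for some dispersive equations and gives the non-injective example.

\section{Preliminaries}\label{sec:prelim}

Unless stated otherwise, $1<p\leq2$. The letters $C$ and $c$ denote positive constants that depend only on $d$ and $K$, and in particular not on $p$. We write $\br{z}=(1+|z|^{2})^{1/2}$ and $\|b\|_{C^{m}}=\max_{|\alpha|\leq m}\|\partial^{\alpha}b\|_{\infty}$. In a mixed norm $L^{q}_{x}L^{p}_{s}$, the norm in $s$ is taken first. Since $p\leq q$, Minkowski's inequality gives
\begin{equation}\label{eq:Mink}
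 \|F\|_{L^{q}_{x}L^{p}_{s}}\leq\|F\|_{L^{p}_{s}L^{q}_{x}}.
\end{equation}
Operator norms are computed on $C_{c}^{\infty}(\R^{d})$. Our kernels are bounded, so the resulting inequalities extend to $L^{1}\cap L^{p}$ by Fatou's lemma.

\subsection{Gaussians}
For a positive definite matrix $\Sigma$, let
\[
 G_{\Sigma}(\xi)=(\det\Sigma)^{-1/2}e^{-\pi\Sigma^{-1}\xi\cdot\xi},\qquad
 \gamma_{\Sigma}=G_{\Sigma}^{1/p},\qquad \Sigma^{\sharp}=(pq\Sigma)^{-1}.
\]
The function $G_{\Sigma}$ is a probability density, and $L^{r}(G_{\Sigma})$ is the corresponding Lebesgue space.

\begin{lemma}\label{lem:gauss}
Let $\Sigma,\Gamma,\Delta$ be positive definite.
\begin{enumerate}[\rm(i)]
\item $G_{\Sigma}*G_{\Gamma}=G_{\Sigma+\Gamma}$ and $(\widehat{\gamma_{\Sigma}})^{q}=B_{p}^{dq}G_{\Sigma^{\sharp}}$.
\item If $(1-\kappa)\Gamma\leq\Sigma\leq\Gamma$ and $0\leq\kappa<1$, then $G_{\Sigma}\leq(1-\kappa)^{-d/2}G_{\Gamma}$.
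\item If $\Sigma^{-1}=\Gamma^{-1}+\Delta^{-1}$ and $s=s_{1}+\Gamma(\Gamma+\Delta)^{-1}(s_{2}-s_{1})$, then
\[
 G_{\Gamma}(\xi-s_{1})G_{\Delta}(\xi-s_{2})=G_{\Gamma+\Delta}(s_{2}-s_{1})G_{\Sigma}(\xi-s).
\]
For fixed $s_{1}$, we have $G_{\Gamma+\Delta}(s_{2}-s_{1})\,ds_{2}=G_{\Gamma-\Sigma}(s-s_{1})\,ds$.
\item $\big\||z|^{k}\big\|_{L^{r}(G_{tI})}\leq C_{d,k}(rt)^{k/2}$ for $k,r\geq1$ and $t>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The second identity in (i) follows from $\widehat{\gamma_{\Sigma}}(z)=p^{d/2}(\det\Sigma)^{1/(2q)}e^{-\pi p\Sigma z\cdot z}$. For (ii), use $\Sigma^{-1}\geq\Gamma^{-1}$ and $\det\Sigma\geq(1-\kappa)^{d}\det\Gamma$. For (iii), complete the square and use $\Gamma(\Gamma+\Delta)^{-1}\Gamma=\Gamma-\Sigma$. The remaining assertions are the standard convolution formula and moment bound.
\end{proof}

\subsection{Admissible phases and rescaling}

\begin{lemma}\label{lem:classes}
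The pair $(\Phi,a)$ is $K$-admissible for some $K$ in each of the following cases.
\begin{enumerate}[\rm(i)]
\item The support of $a$ is compact, $\det\Phi_{xy}\neq0$ on it, and the maps $(x,y)\mapsto(x,\Phi_{x})$ and $(x,y)\mapsto(y,\Phi_{y})$ are injective on it. Here $\Phi$ is first multiplied by a cutoff equal to one near $\supp a$.
\item All derivatives of $a$, and all derivatives of $\Phi$ of order at least two, are bounded, and $\inf|\det\Phi_{xy}|>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
In case (i), suppose that the first inequality in (A2) fails for every $K$. The offending points have a subsequence converging to $(x,y),(x,y')\in\supp a$ with $\Phi_{x}(x,y)=\Phi_{x}(x,y')$. Injectivity gives $y=y'$, and then the difference quotients produce a null vector of $\Phi_{xy}(x,y)$. This is a contradiction. The second inequality is symmetric. In case (ii), Hadamard's global inverse function theorem shows that $\Phi_{x}(x,\cdot)$ and $\Phi_{y}(\cdot,y)$ are diffeomorphisms of $\R^{d}$. Their inverses have uniformly bounded derivative.
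\end{proof}

Let $(\Phi,a)$ be $K$-admissible. From now on,
\begin{equation}\label{eq:tau}
 \ep=\lambda^{-1/2},\qquad \tau=\lambda^{\delta},\qquad\text{so that}\qquad \ep=\tau^{-d-9},
\end{equation}
and $\tau$ is sufficiently large in terms of $d$ and $K$. Put
\[
 \Psi(x,y)=\lambda\Phi(\ep x,\ep y),\qquad a_{\ep}(x,y)=a(\ep x,\ep y),\qquad E=\supp a_{\ep},
\]
and let $\Omega$ be the open $(K\ep)^{-1}$-neighborhood of $E$. Then
\begin{equation}\label{eq:config1}
 |\partial^{\alpha}\Psi|\leq K\quad(|\alpha|=2),\qquad |\partial^{\alpha}\Psi|\leq K\ep\quad(3\leq|\alpha|\leq2d+4),
\end{equation}
and, for pairs of points in $\Omega$,
\begin{equation}\label{eq:config2}
 |\Psi_{x}(x,y)-\Psi_{x}(x,y')|\geq K^{-1}|y-y'|,\qquad |\Psi_{y}(x,y)-\Psi_{y}(x',y)|\geq K^{-1}|x-x'|.
\end{equation}
We call any pair $(\Psi,E)$ satisfying \eqref{eq:config1} and \eqref{eq:config2}, with $E$ closed, a \emph{configuration}. This notion is symmetric in $x$ and $y$. The rest of this section and all of Section \ref{sec:local} apply to every configuration.

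For an amplitude $b$, write
\[
 T_{b}f(x)=\int e^{2\pi i\Psi(x,y)}b(x,y)f(y)\,dy.
\]
Since $T_{\lambda}f(\ep x)=\ep^{d}T_{a_{\ep}}[f(\ep\,\cdot)](x)$, we have
\begin{equation}\label{eq:scaling}
 \lambda^{d/q}\|T_{\lambda}\|_{p\to q}=\|T_{a_{\ep}}\|_{p\to q}.
\end{equation}
Let $\Omega_{x}=\{y:(x,y)\in\Omega\}$, and let $S_{x}$ be its image under $\Psi_{x}(x,\cdot)$.

\begin{lemma}\label{lem:geometry}
On $\Omega$ we have $\|\Psi_{xy}^{-1}\|\leq K$. The map $\Psi_{x}(x,\cdot):\Omega_{x}\to S_{x}$ is a diffeomorphism, and its inverse $Y(x,\cdot)$ is $K$-Lipschitz. If $(x,y)\in E$ and $|s-\Psi_{x}(x,y)|<(2K^{2}\ep)^{-1}$, then $s\in S_{x}$.
\end{lemma}
\begin{proof}
The first two assertions follow from \eqref{eq:config2} and the inverse function theorem. For the last, let $D$ be the open ball with center $y$ and radius $(2K\ep)^{-1}$, whose closure lies in $\Omega_{x}$. The image of $D$ is open, and the boundary of this image is contained in the image of $\partial D$. By \eqref{eq:config2}, that boundary is at distance at least $(2K^{2}\ep)^{-1}$ from $\Psi_{x}(x,y)$. The assertion follows because balls are connected.
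\end{proof}

\subsection{Wave packet estimates}
The two estimates below involve unspecified constants and serve to bound error terms. Their method is standard; compare \cite{AF,CNR}. We prove them because we need a mixed-norm form that requires no smoothness in $x$. Fix a real function $\phi\in C_{c}^{\infty}(\R^{d})$, supported in the unit ball, with $\|\phi\|_{2}=1$.

\begin{lemma}\label{lem:majorant}
Let $f\in C_{c}^{\infty}(\R^{d})$ and $\sigma\geq1$. There is a measurable function $\mathcal M_{\sigma}f\geq0$ on $\R^{2d}$ with
\[
 \|\mathcal M_{\sigma}f\|_{L^{q}_{x}L^{p}_{s}}\leq C\sigma^{d}\|f\|_{p}
\]
and with the following property. If $x,s\in\R^{d}$, and $g$ is a smooth function supported in $\{y:\dist((x,y),E)\leq2\}$ that satisfies
\[
 |\partial^{\alpha}g(y)|\leq\br{\sigma^{-1}(\Psi_{x}(x,y)-s)}^{-d-1},\qquad|\alpha|\leq d+1,
\]
then
\[
 \Big|\int e^{2\pi i\Psi(x,y)}g(y)f(y)\,dy\Big|\leq\mathcal M_{\sigma}f(x,s).
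\]
\end{lemma}
\begin{proof}
Let $f_{v}=\phi(\cdot-v)f$, so that $f=\int\phi(\cdot-v)f_{v}\,dv$. By Fourier inversion, the integral to be estimated equals $\iint k_{v}(\eta)\widehat{f_{v}}(\eta)\,d\eta\,dv$, where
\[
 k_{v}(\eta)=\int e^{2\pi i(\Psi(x,y)+y\cdot\eta)}g(y)\phi(y-v)\,dy .
\]
This vanishes unless $v\in\Omega_{x}$. For $|y-v|\leq1$, the function $\Psi(x,y)-\Psi(x,v)-\Psi_{y}(x,v)\cdot(y-v)$ has bounded $y$-derivatives up to order $d+1$. Integrating by parts $d+1$ times gives
\[
 |k_{v}(\eta)|\leq C\br{\sigma^{-1}(\Psi_{x}(x,v)-s)}^{-d-1}\br{\eta+\Psi_{y}(x,v)}^{-d-1}.
\]
With $H_{v}=\br{\cdot}^{-d-1}*|\widehat{f_{v}}|$, we may therefore take
\[
 \mathcal M_{\sigma}f(x,s)=C\int_{\Omega_{x}}\br{\sigma^{-1}(\Psi_{x}(x,v)-s)}^{-d-1}H_{v}(-\Psi_{y}(x,v))\,dv .
\]
The kernel in this formula has integral at most $C\sigma^{d}$ in $s$. By Lemma \ref{lem:geometry}, the same is true of its integral over $v\in\Omega_{x}$. Schur's test and \eqref{eq:Mink} give
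\[
 \|\mathcal M_{\sigma}f\|_{L^{q}_{x}L^{p}_{s}}\leq C\sigma^{d}\big\|1_{\Omega}(x,v)H_{v}(-\Psi_{y}(x,v))\big\|_{L^{p}_{v}L^{q}_{x}} .
\]
By \eqref{eq:config2}, we may change variables from $x$ to $\Psi_{y}(x,v)$, with Jacobian at least $K^{-d}$. The inner norm is thus at most $C\|H_{v}\|_{q}\leq C\|f_{v}\|_{p}$, by the Young and Hausdorff--Young inequalities. Finally, $\int\|f_{v}\|_{p}^{p}\,dv=\|\phi\|_{p}^{p}\|f\|_{p}^{p}$.
\end{proof}

We denote the Taylor remainder in the first variable by
\begin{equation}\label{eq:remainder}
 r(x,y,z)=\Psi(x+z,y)-\Psi(x,y)-z\cdot\Psi_{x}(x,y)=\int_{0}^{1}(1-t)\Psi_{xx}(x+tz,y)z\cdot z\,dt .
\end{equation}
For $|z|\leq1$, its derivatives up to order $2d+2$ are bounded by $C$. Those taken in $(x,y)$ alone are bounded by $C|z|^{2}$.

\begin{lemma}\label{lem:crude}
If $b$ is smooth and supported within distance $1$ of $E$, then $\|T_{b}\|_{p\to q}\leq C\|b\|_{C^{2d+2}}$.
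\end{lemma}
\begin{proof}
Let $P(x,\cdot)$ be the Fourier transform of $z\mapsto\phi(z)T_{b}f(x+z)$. Apply the Hausdorff--Young inequality to the inverse transform and take the $L^{q}$ norm in $x$. This gives $\|\phi\|_{q}\|T_{b}f\|_{q}\leq\|P\|_{L^{q}_{x}L^{p}_{s}}$, and $\|\phi\|_{q}\geq c$. Moreover, $P(x,s)=\int e^{2\pi i\Psi(x,y)}g(y)f(y)\,dy$, where
\[
 g(y)=\int\phi(z)b(x+z,y)e^{2\pi ir(x,y,z)}e^{2\pi iz\cdot(\Psi_{x}(x,y)-s)}\,dz .
\]
Differentiate at most $d+1$ times in $y$, and then integrate by parts $d+1$ times in $z$. We obtain
\[
 |\partial^{\alpha}g(y)|\leq C\|b\|_{C^{2d+2}}\br{\Psi_{x}(x,y)-s}^{-d-1},\qquad|\alpha|\leq d+1 .
\]
Now apply Lemma \ref{lem:majorant} with $\sigma=1$.
\end{proof}

\section{Gaussian localization with variable coefficients}\label{sec:local}

Let $\gamma=\gamma_{\tau^{4}I}$ and $W_{v}f=\gamma(\cdot-v)f$. The normalization is such that
\begin{equation}\label{eq:windows}
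 \int\|W_{v}f\|_{p}^{p}\,dv=\|f\|_{p}^{p}.
\end{equation}
The essential feature of the next inequality is the coefficient $1$ in its main term.

\begin{theorem}\label{thm:local}
Let $(\Psi,E)$ be a configuration, and let $b$ be smooth and supported in $E$. For $f\in C_{c}^{\infty}(\R^{d})$,
\[
 \|T_{b}f\|_{q}\leq\Big(\int\|T_{b}W_{v}f\|_{q}^{p}\,dv\Big)^{1/p}+C\tau^{-1}\|b\|_{C^{2d+3}}\|f\|_{p}.
\]
\end{theorem}

\subsection{The weighted window inequality}
For a finite complex measure $\nu$ on $\R^{d}$, put
\[
 F(z)=\int e^{2\pi iz\cdot\xi}\,d\nu(\xi),\qquad
 F_{\Sigma,s}(z)=\int e^{2\pi iz\cdot\xi}\gamma_{\Sigma}(\xi-s)\,d\nu(\xi).
\]
The following lemma is a weighted form of the commutative case of the window inequality in \cite{QX}, and it is closely related to Janson's flow \cite{Janson}. We deduce it directly from \eqref{eq:Beckner}.

\begin{lemma}\label{lem:weighted}
For all positive definite $\Sigma$ and $\Theta$,
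\[
 \|F\|_{L^{q}(G_{\Theta+\Sigma^{\sharp}})}^{p}\leq\int\|F_{\Sigma,s}\|_{L^{q}(G_{\Theta})}^{p}\,ds .
\]
\end{lemma}
\begin{proof}
Fix $z$. The function $s\mapsto F_{\Sigma,s}(z)$ is bounded and integrable, and
\[
 \int F_{\Sigma,s}(z)e^{2\pi is\cdot z'}\,ds=\widehat{\gamma_{\Sigma}}(z')F(z+z').
\]
Apply \eqref{eq:Beckner} and Lemma \ref{lem:gauss}(i). The factors $B_{p}^{dq}$ cancel, leaving
\[
 \int|F(z+z')|^{q}G_{\Sigma^{\sharp}}(z')\,dz'\leq\Big(\int|F_{\Sigma,s}(z)|^{p}\,ds\Big)^{q/p}.
\]
Integrate against $G_{\Theta}(z)\,dz$ and use \eqref{eq:Mink}.
\end{proof}

\subsection{Windows of variable shape}
Fix the matrices
\[
 \Gamma=\tau^{6}I,\qquad \Lambda=(q\tau^{2})^{-1}I,\qquad \Lambda'=\Lambda+\Gamma^{\sharp}\leq2\Lambda .
\]

\begin{lemma}\label{lem:variable}
Let $s\mapsto\Sigma(s)$ be a Borel family of symmetric matrices with $(dK)^{-2}\tau^{4}I\leq\Sigma(s)\leq(dK)^{2}\tau^{4}I$. Then
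\[
 \|F\|_{L^{q}(G_{\Lambda'})}\leq(1+C\tau^{-2})\Big(\iint\|F_{\Sigma(s+u),s}\|_{L^{q}(G_{\Lambda})}^{p}G_{\Gamma}(u)\,du\,ds\Big)^{1/p}.
\]
\end{lemma}
\begin{proof}
Lemma \ref{lem:weighted} gives
\begin{equation}\label{eq:firstwindow}
 \|F\|_{L^{q}(G_{\Lambda'})}^{p}\leq\int\|F_{\Gamma,s_{1}}\|_{L^{q}(G_{\Lambda})}^{p}\,ds_{1}.
\end{equation}
Fix $s_{1}$ and write $\Sigma=\Sigma(s_{1})$. Since $\Sigma\leq C\tau^{-2}\Gamma$, the matrix $\Delta=(\Sigma^{-1}-\Gamma^{-1})^{-1}$ is positive definite. Also $\Delta^{\sharp}\leq\Sigma^{\sharp}\leq C\tau^{-2}\Lambda$.

Apply Lemma \ref{lem:weighted} to the measure $\gamma_{\Gamma}(\cdot-s_{1})\nu$, with the window $\gamma_{\Delta}$ and with $\Theta=\Lambda-\Delta^{\sharp}$. By Lemma \ref{lem:gauss}(iii),
\[
 \|F_{\Gamma,s_{1}}\|_{L^{q}(G_{\Lambda})}^{p}\leq\int\|F_{\Sigma,s}\|_{L^{q}(G_{\Lambda-\Delta^{\sharp}})}^{p}G_{\Gamma-\Sigma}(s-s_{1})\,ds .
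\]
By Lemma \ref{lem:gauss}(ii), we have $G_{\Lambda-\Delta^{\sharp}}\leq(1+C\tau^{-2})G_{\Lambda}$ and $G_{\Gamma-\Sigma}\leq(1+C\tau^{-2})G_{\Gamma}$. Insert these bounds in \eqref{eq:firstwindow} and substitute $s_{1}=s+u$.
\end{proof}

\subsection{Linearization in the output variable}
For $z\in\R^{d}$, define
\[
 T_{b}^{z}f(x)=\int e^{2\pi i(\Psi(x,y)+z\cdot\Psi_{x}(x,y))}b(x,y)f(y)\,dy .
\]
For fixed $x$, this is a Fourier integral in $z$, so the preceding lemmas apply to it.

\begin{lemma}\label{lem:linearize}
Let $b$ be smooth and supported in $E$, and let $\Theta\in\{\Lambda,\Lambda'\}$. Then
\[
 \Big|\Big(\int\|T_{b}^{z}f\|_{q}^{q}\,G_{\Theta}(z)\,dz\Big)^{1/q}-\|T_{b}f\|_{q}\Big|\leq C\tau^{-1}\|b\|_{C^{2d+3}}\|f\|_{p}.
\]
\end{lemma}
\begin{proof}
Normalize $\|b\|_{C^{2d+3}}=\|f\|_{p}=1$. By \eqref{eq:config1}, $\|e^{2\pi iz\cdot\Psi_{x}}\|_{C^{2d+2}}\leq C\br{z}^{2d+2}$. Hence Lemma \ref{lem:crude} gives $\|T_{b}^{z}f\|_{q}\leq C\br{z}^{2d+2}$ for every $z$.

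For $|z|\leq1$, write $T_{b}^{z}f-T_{b}f(\cdot+z)=T_{b_{z}}f$, where
\[
 b_{z}(x,y)=e^{2\pi iz\cdot\Psi_{x}(x,y)}\big(b(x,y)-e^{2\pi ir(x,y,z)}b(x+z,y)\big).
\]
This amplitude is supported within distance $1$ of $E$, and $\|b_{z}\|_{C^{2d+2}}\leq C|z|$ by \eqref{eq:remainder}. Apply Lemma \ref{lem:crude} once more. Together with the first bound, which we use for $|z|>1$, this gives
\[
 \big|\|T_{b}^{z}f\|_{q}-\|T_{b}f\|_{q}\big|\leq C\big(|z|+|z|^{2d+2}\big),\qquad z\in\R^{d}.
\]
By Lemma \ref{lem:gauss}(iv), the right side has norm at most $C\tau^{-1}$ in $L^{q}(G_{\Theta})$.
\end{proof}

\subsection{Matching the windows}
Define
\[
 A(x,s)=\begin{cases}\Psi_{xy}(x,Y(x,s)),&s\in S_{x},\\ I,&s\notin S_{x},\end{cases}
 \qquad \Sigma(x,s)=\tau^{4}A(x,s)A(x,s)^{T}.
\]
By \eqref{eq:config1} and Lemma \ref{lem:geometry}, $\|A^{\pm1}\|\leq dK$. Thus $\Sigma(x,\cdot)$ satisfies the hypothesis of Lemma \ref{lem:variable}. For fixed $x,s,u$, we compare the two functions
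\begin{align*}
 w(y)&=\gamma_{\Sigma(x,s+u)}(\Psi_{x}(x,y)-s)=|\det A(x,s+u)|^{-1/p}\gamma\big(A(x,s+u)^{-1}(\Psi_{x}(x,y)-s)\big),\\
 w_{0}(y)&=|\det A(x,s)|^{-1/p}\gamma(y-Y(x,s)),
\end{align*}
where $w_{0}=0$ if $s\notin S_{x}$.

\begin{lemma}\label{lem:match}
Let $\sigma=\tau^{2}$. If $(x,y)\in E$ and $|\alpha|\leq d+1$, then
\[
 |\partial^{\alpha}(w-w_{0})(y)|\leq C\ep(\sigma+|u|)\sigma^{-d/p}\br{\sigma^{-1}(\Psi_{x}(x,y)-s)}^{-d-1}.
\]
\end{lemma}
\begin{proof}
Put $\zeta=\Psi_{x}(x,y)-s$ and $\kappa=\ep(\sigma+|\zeta|+|u|)$. Since $\kappa\leq\ep(\sigma+|u|)(1+|\zeta|/\sigma)$, it is enough to prove
\begin{equation}\label{eq:match}
 |\partial^{\alpha}(w-w_{0})(y)|\leq C\kappa\,\sigma^{-d/p}e^{-c|\zeta|^{2}/\sigma^{2}}.
\end{equation}
We have $\gamma(v)=\sigma^{-d/p}e^{-\pi|v|^{2}/(p\sigma^{2})}$, so
\begin{equation}\label{eq:gammader}
 |\partial^{\beta}\gamma(v)|\leq C\sigma^{-d/p-|\beta|}e^{-c|v|^{2}/\sigma^{2}},\qquad|\beta|\leq d+2 .
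\end{equation}
If $s\in S_{x}$, then $|\zeta|\leq C|y-Y(x,s)|$ by \eqref{eq:config1}. It follows that $|\partial^{\alpha}w(y)|$ and $|\partial^{\alpha}w_{0}(y)|$ are each at most $C\sigma^{-d/p}e^{-c|\zeta|^{2}/\sigma^{2}}$. This proves \eqref{eq:match} when $\kappa\geq\kappa_{0}$, where $\kappa_{0}>0$ is a small constant depending on $d$ and $K$.

Suppose that $\kappa<\kappa_{0}$. By Lemma \ref{lem:geometry}, both $s$ and $s+u$ lie in $S_{x}$. The points $v=Y(x,s)$ and $v'=Y(x,s+u)$ satisfy
\[
 |y-v|\leq K|\zeta|,\qquad|y-v'|\leq K(|\zeta|+|u|).
\]
Put $A'=A(x,s+u)=\Psi_{xy}(x,v')$. By \eqref{eq:config1}, $\|\Psi_{xy}(x,\cdot)-A'\|\leq C\kappa$ on the segment from $v$ to $y$. In particular,
\[
 |\det A'|^{-1/p}=(1+O(\kappa))|\det A(x,s)|^{-1/p}.
\]
Now $w(y)=|\det A'|^{-1/p}\gamma(y-v+R(y))$, where
\[
 R(y)=(A')^{-1}\big(\Psi_{x}(x,y)-\Psi_{x}(x,v)\big)-(y-v).
\]
At the given point $y$, we have $|R(y)|\leq C\kappa|y-v|$ and $|\partial^{\beta}R(y)|\leq C\kappa$ for $1\leq|\beta|\leq d+1$. For $|\beta|\geq2$, this uses $\ep\leq\kappa$. If $\kappa_{0}$ is small, then $|y-v+tR(y)|\geq\frac12|y-v|\geq c|\zeta|$ for $0\leq t\leq1$. Differentiate the identity
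\[
 \gamma(y-v+R(y))-\gamma(y-v)=\int_{0}^{1}R(y)\cdot\nabla\gamma(y-v+tR(y))\,dt .
\]
Each resulting term is a product of bounded factors, one factor $\partial^{\beta}R(y)$ with $|\beta|\geq0$, and one derivative of $\gamma$ of positive order. By \eqref{eq:gammader}, it is at most $C\kappa(1+|\zeta|/\sigma)\sigma^{-d/p}e^{-c|\zeta|^{2}/\sigma^{2}}$. Decreasing $c$ gives \eqref{eq:match}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Normalize $\|b\|_{C^{2d+3}}=\|f\|_{p}=1$. For each $x$, let $\nu^{x}$ be the image of the measure $e^{2\pi i\Psi(x,y)}b(x,y)f(y)\,dy$ under $y\mapsto\Psi_{x}(x,y)$. The associated Fourier integral is $F^{x}(z)=T_{b}^{z}f(x)$. Lemmas \ref{lem:linearize} and \ref{lem:variable} give
\begin{equation}\label{eq:step1}
 \|T_{b}f\|_{q}\leq(1+C\tau^{-2})\|I\|_{q}+C\tau^{-1},
\end{equation}
where
\[
 I(x)=\Big(\iint\|F^{x}_{\Sigma(x,s+u),s}\|_{L^{q}(G_{\Lambda})}^{p}G_{\Gamma}(u)\,du\,ds\Big)^{1/p}.
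\]

By definition, $F^{x}_{\Sigma(x,s+u),s}(z)=T_{b}^{z}(wf)(x)$. To replace $w$ by $w_{0}$, apply Lemma \ref{lem:majorant}, with $\sigma=\tau^{2}$, to a multiple of
\[
 g(y)=e^{2\pi iz\cdot\Psi_{x}(x,y)}b(x,y)(w-w_{0})(y).
\]
By Lemma \ref{lem:match}, we obtain
\[
 |T_{b}^{z}((w-w_{0})f)(x)|\leq C\ep(\tau^{2}+|u|)\tau^{-2d/p}\br{z}^{d+1}\mathcal M_{\tau^{2}}f(x,s).
\]
Lemma \ref{lem:gauss}(iv) gives $\|\br{z}^{d+1}\|_{L^{q}(G_{\Lambda})}\leq C$ and $\|\tau^{2}+|u|\|_{L^{p}(G_{\Gamma})}\leq C\tau^{3}$. The replacement therefore changes $\|I\|_{q}$ by at most
\[
 C\ep\tau^{3}\tau^{-2d/p}\tau^{2d}=C\ep\tau^{3+2d/q}\leq C\tau^{-1}.
\]

Let $N(x,v)$ be the norm of $z\mapsto T_{b}^{z}W_{v}f(x)$ in $L^{q}(G_{\Lambda})$. The function $w_{0}$ does not depend on $u$. After the replacement, $I(x)^{p}$ therefore becomes
\[
 \int_{S_{x}}|\det A(x,s)|^{-1}N(x,Y(x,s))^{p}\,ds=\int_{\Omega_{x}}N(x,v)^{p}\,dv .
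\]
The windows $W_{v}$ do not depend on $x$. Thus \eqref{eq:Mink}, Lemma \ref{lem:linearize} applied to $W_{v}f$, and \eqref{eq:windows} give
\[
 \|I\|_{q}\leq\Big(\int\|N(\cdot,v)\|_{q}^{p}\,dv\Big)^{1/p}+C\tau^{-1}
 \leq\Big(\int\|T_{b}W_{v}f\|_{q}^{p}\,dv\Big)^{1/p}+C\tau^{-1}.
\]
By Lemma \ref{lem:crude} and \eqref{eq:windows}, the right side is at most $C$. Hence the factor $1+C\tau^{-2}$ in \eqref{eq:step1} can be absorbed into the error term.
\end{proof}

\section{Oscillatory integral operators with admissible phases}\label{sec:main}

We now prove Theorem \ref{thm:main}. The upper bound comes from localizing both variables and freezing the coefficients. The lower bound comes from a Gaussian test function.

Fix $\chi\in C_{c}^{\infty}(\R^{d})$ with $0\leq\chi\leq1$, equal to $1$ for $|y|\leq1$ and to $0$ for $|y|\geq2$. Put $\chi_{v}(y)=\chi(\tau^{-3}(y-v))$, and use the same symbol for multiplication by this function.

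\begin{lemma}\label{lem:twosided}
We have
\[
 \|T_{a_{\ep}}\|_{p\to q}\leq\sup_{x_{0},y_{0}}\|\chi_{x_{0}}T_{a_{\ep}}\chi_{y_{0}}\|_{p\to q}+C\tau^{-1}.
\]
\end{lemma}
\begin{proof}
Let $b$ be supported in $E$, with $\|b\|_{C^{2d+3}}\leq C$. By Lemma \ref{lem:crude},
\[
 \|T_{b}W_{v}f\|_{q}\leq\|T_{b}\chi_{v}\|_{p\to q}\|W_{v}f\|_{p}+C\|(1-\chi_{v})W_{v}f\|_{p}.
\]
Take the $L^{p}$ norm in $v$. The last term contributes $C\|(1-\chi_{0})\gamma\|_{p}\|f\|_{p}\leq Ce^{-c\tau^{2}}\|f\|_{p}$. Theorem \ref{thm:local} and \eqref{eq:windows} now give
\begin{equation}\label{eq:onesided}
 \|T_{b}\|_{p\to q}\leq\sup_{v}\|T_{b}\chi_{v}\|_{p\to q}+C\tau^{-1}.
\end{equation}
Apply this with $b=a_{\ep}$. Since $p$ and $q$ are conjugate, $T_{a_{\ep}}\chi_{y_{0}}$ has the same $L^{p}\to L^{q}$ norm as its transpose. The transpose is an operator of the same type, for the configuration with $x$ and $y$ exchanged. Applying \eqref{eq:onesided} to it proves the lemma.
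\end{proof}

For a point $(x_{0},y_{0})\in\Omega$, let $Q$ be the Taylor polynomial of degree two of $\Psi$ at that point, and put
\[
 A_{0}=\Psi_{xy}(x_{0},y_{0}),\qquad a_{0}=a_{\ep}(x_{0},y_{0}).
\]
Then
\begin{equation}\label{eq:Q}
 Q(x,y)=Q(x_{0},y)+Q(x,y_{0})-Q(x_{0},y_{0})+(x-x_{0})\cdot A_{0}(y-y_{0}).
\end{equation}

\begin{lemma}\label{lem:freeze}
For all $x_{0},y_{0}\in\R^{d}$, we have $\|\chi_{x_{0}}T_{a_{\ep}}\chi_{y_{0}}\|_{p\to q}\leq B_{p}^{d}M_{p}+C\tau^{-1}$.
\end{lemma}
\begin{proof}
The operator vanishes unless $(x_{0},y_{0})$ lies within $3\tau^{3}$ of $E$. In that case $(x_{0},y_{0})\in\Omega$, and $(Q,\R^{2d})$ is a configuration. The kernel of the operator is
\[
 a_{0}\chi_{x_{0}}(x)\chi_{y_{0}}(y)e^{2\pi iQ}+b\,e^{2\pi iQ},\qquad
 b=\chi_{x_{0}}(x)\chi_{y_{0}}(y)\big(a_{\ep}e^{2\pi i(\Psi-Q)}-a_{0}\big).
\]
On the support of the cutoffs, all derivatives of $\Psi-Q$ and of $a_{\ep}-a_{0}$ of order $0,\dots,2d+2$ are at most $C\ep\tau^{9}\leq C\tau^{-1}$. By Lemma \ref{lem:crude} for the phase $Q$, the second kernel defines an operator of norm at most $C\tau^{-1}$.

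By \eqref{eq:Q} and \eqref{eq:Beckner}, the kernel $e^{2\pi iQ}$ defines an operator of norm $B_{p}^{d}|\det A_{0}|^{-1/q}$. The cutoffs do not increase this norm, and $|a_{0}||\det A_{0}|^{-1/q}\leq M_{p}$.
\end{proof}

\begin{lemma}\label{lem:test}
Let $(x_{0},y_{0})\in\Omega$ and $f_{0}(y)=e^{-\pi|y-y_{0}|^{2}}e^{-2\pi iQ(x_{0},y)}$. Then
\begin{equation}\label{eq:test}
 \Big||T_{a_{\ep}}f_{0}(x)|-|a_{0}|e^{-\pi|A_{0}^{T}(x-x_{0})|^{2}}\Big|\leq C\ep\br{x-x_{0}}^{3}.
\end{equation}
If \eqref{eq:config2} holds on all of $\R^{2d}$, then also $|T_{a_{\ep}}f_{0}(x)|\leq C\br{x-x_{0}}^{-d-1}$.
\end{lemma}
\begin{proof}
Taylor's theorem gives
\[
 |a_{\ep}e^{2\pi i\Psi}-a_{0}e^{2\pi iQ}|\leq C\ep(1+|x-x_{0}|+|y-y_{0}|)^{3}.
\]
By \eqref{eq:Q}, the integral $\int e^{2\pi iQ(x,y)}f_{0}(y)\,dy$ has modulus $e^{-\pi|A_{0}^{T}(x-x_{0})|^{2}}$. These two facts prove \eqref{eq:test}.

For the last assertion, put $\eta=\Psi_{y}(x,y_{0})-\Psi_{y}(x_{0},y_{0})$, so that $|\eta|\geq K^{-1}|x-x_{0}|$. The function $y\mapsto\Psi(x,y)-Q(x_{0},y)-\eta\cdot y$ has a critical point at $y_{0}$, and its derivatives of order $2,\dots,d+1$ are bounded. Hence $T_{a_{\ep}}f_{0}(x)=\int e^{2\pi i\eta\cdot y}g(y)\,dy$, where $\|\partial^{\alpha}g\|_{1}\leq C$ for $|\alpha|\leq d+1$. Integration by parts gives the claim.
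\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $p=1$, the norm of $T_{\lambda}$ is $\sup|a|=M_{1}$. Let $1<p\leq2$. Lemmas \ref{lem:twosided} and \ref{lem:freeze} give
\[
 \|T_{a_{\ep}}\|_{p\to q}\leq B_{p}^{d}M_{p}+C\tau^{-1}.
\]
For the converse, take $(x_{0},y_{0})\in E$ and use \eqref{eq:test} on the ball $|x-x_{0}|\leq\tau$. The error has $L^{q}$ norm at most $C\ep\tau^{3+d/q}\leq C\tau^{-1}$ on this ball, and the Gaussian has $L^{q}$ norm at most $C\tau^{-1}$ outside it. Therefore
\[
 \|T_{a_{\ep}}f_{0}\|_{q}\geq|a_{0}||\det A_{0}|^{-1/q}q^{-d/(2q)}-C\tau^{-1},\qquad\|f_{0}\|_{p}=p^{-d/(2p)}.
\]
Taking the supremum over $(x_{0},y_{0})$ yields $\|T_{a_{\ep}}\|_{p\to q}\geq B_{p}^{d}M_{p}-C\tau^{-1}$. The theorem follows from \eqref{eq:tau} and \eqref{eq:scaling}.
\end{proof}

\section{Isometries and Schr\"odinger propagators}\label{sec:unitary}

\subsection{The amplitude of an isometry}
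Assume the hypotheses of Theorem \ref{thm:unitary}, and take $E=\Omega=\R^{2d}$. The $L^{2}$-normalized dilation by $\ep$ conjugates $U$ to $T_{a_{\ep}}$. Hence $T_{a_{\ep}}$ is an isometry, and
\begin{equation}\label{eq:entscale}
 \mathcal H(U)=\mathcal H(T_{a_{\ep}})-d\log\lambda .
\end{equation}

\begin{lemma}\label{lem:isometry}
We have $|a|=|\det\Phi_{xy}|^{1/2}(1+O(\tau^{-1}))$ uniformly on $\R^{2d}$, and
\[
 \mathcal H(T_{a_{\ep}})\leq d\log(e/2)-\log J+C\tau^{-1}.
\]
\end{lemma}
\begin{proof}
Fix $(x_{0},y_{0})$ and let $f_{1}=2^{d/4}f_{0}$, with $f_{0}$ as in Lemma \ref{lem:test}. Then $\|f_{1}\|_{2}=1$ and $h(|f_{1}|^{2})=\frac d2\log(e/2)$. Consider the probability densities
\[
 \rho=|T_{a_{\ep}}f_{1}|^{2},\qquad\rho_{0}(x)=2^{d/2}|\det A_{0}|e^{-2\pi|A_{0}^{T}(x-x_{0})|^{2}},
\]
and put $\mu=|a_{0}|^{2}/|\det A_{0}|$. Use \eqref{eq:test} for $|x-x_{0}|\leq\tau$, and the decay estimate of Lemma \ref{lem:test} elsewhere. This gives
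\[
 \int|\rho-\mu\rho_{0}|\br{x-x_{0}}^{2}\,dx\leq C\ep\tau^{d+5}+C\tau^{-d}\leq C\tau^{-1}.
\]
Both densities have mass one, so $\mu=1+O(\tau^{-1})$. This is the first assertion.

Since $|\log\rho_{0}|\leq C\br{x-x_{0}}^{2}$, Gibbs' inequality now gives
\[
 h(\rho)\leq-\int\rho\log\rho_{0}\leq h(\rho_{0})+C\tau^{-1}=\frac d2\log(e/2)-\log|\det A_{0}|+C\tau^{-1}.
\]
Add $h(|f_{1}|^{2})$ and take the infimum over $(x_{0},y_{0})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unitary}]
Lemma \ref{lem:isometry} gives $M_{p}=J^{\theta}+O(\tau^{-1})$. The norm estimate therefore follows from Theorem \ref{thm:main}. The upper bound for $\mathcal H(U)$ follows from Lemma \ref{lem:isometry} and \eqref{eq:entscale}.

For the lower bound, we use Hirschman's argument \cite{Hirschman}. Let $n(\theta)=\log\|U\|_{p\to q}$, so that $n(0)=0$. By the Riesz--Thorin theorem, $n(\theta)/\theta\leq n(\theta_{0})/\theta_{0}$ for $0<\theta\leq\theta_{0}\leq\frac12$. Let $f\in\mathcal S(\R^{d})$ and $\|f\|_{2}=1$. Jensen's inequality and differentiation at $p=2$ give, respectively,
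\[
 \log\|Uf\|_{q}\geq-\theta h(|Uf|^{2}),\qquad\log\|f\|_{p}=\theta h(|f|^{2})+o(\theta).
\]
Letting $\theta\downarrow0$, we obtain $h(|f|^{2})+h(|Uf|^{2})\geq-n(\theta_{0})/\theta_{0}$.

Now $\log B_{p}=-\theta\log(e/2)+O(\theta^{2})$ near $\theta=0$, and $B_{p}^{d}J^{\theta}\geq c$. For small $\theta_{0}$, the norm estimate thus gives
\[
 \frac{n(\theta_{0})}{\theta_{0}}\leq d\log\lambda+\log J-d\log(e/2)+C\theta_{0}+\frac{C\lambda^{-\delta}}{\theta_{0}} .
\]
The choice $\theta_{0}=\lambda^{-\delta/2}$ yields the required lower bound.
\end{proof}

\subsection{Subquadratic potentials}
We use the following theorem of Fujiwara \cite{Fujiwara79,Fujiwara80}; see also the summary in \cite[Section 2]{Nicola}. There is $t_{0}>0$ such that, for $0<t\leq t_{0}$, any two points $y,x$ are joined in time $t$ by a unique classical path. For these $t$ and for $0<\hbar\leq1$,
\[
 U_{\hbar}(t)f(x)=(2\pi i\hbar t)^{-d/2}\int e^{iS(t,x,y)/\hbar}b(\hbar,t,x,y)f(y)\,dy .
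\]
Uniformly in $\hbar$ and $t$, we have $t|\partial_{x,y}^{\alpha}S|\leq C_{\alpha}$ for $|\alpha|\geq2$, and $|\partial_{x,y}^{\alpha}b|\leq C_{\alpha}$ for every $\alpha$.

\begin{proof}[Proof of Corollary \ref{cor:Schr}]
Let $X$ be the classical path from $y$ to $x$. Its initial velocity is $-S_{y}(t,x,y)$. Consequently $-S_{xy}^{T}=Z(t)^{-1}$, where
\begin{equation}\label{eq:Jacobi}
 \ddot Z=-V''(X)Z,\qquad Z(0)=0,\qquad\dot Z(0)=I .
\end{equation}
Since $V''$ is bounded, $Z(t)=t(I+O(t^{2}))$ uniformly over all paths. Thus $tS_{xy}=-I+O(t^{2})$ and $J(t)=1+O(t^{2})$. After decreasing $t_{0}$, we have $\|tS_{xy}+I\|\leq\frac12$. Then $\Phi=tS$ satisfies (A2) on all of $\R^{2d}$ for any $K\geq2$.

The pairs $(tS,i^{-d/2}b)$ are therefore $K$-admissible, with $K$ independent of $\hbar$ and $t$. The operator $U_{\hbar}(t)$ is unitary, so Theorem \ref{thm:unitary} applies with $\lambda=(2\pi\hbar t)^{-1}$.
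\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Dispersive equations with constant coefficients}
Let $0\not\equiv m\in C_{c}^{\infty}(\R^{d})$, and let $\omega$ be smooth and real near $\supp m$. Define $P_{t}$ by $\widehat{P_{t}f}=me^{-2\pi it\omega}\widehat f$.

\begin{proposition}\label{prop:dispersive}
Suppose that, on $\supp m$, we have $\det\omega''\neq0$ and $\nabla\omega$ is injective. Then, for $1\leq p\leq2$,
\[
 \lim_{t\to\infty}t^{d\theta}\|P_{t}\|_{p\to q}=B_{p}^{d}\sup_{\supp m}|m|\,|\det\omega''|^{-\theta}.
\]
\end{proposition}
\begin{proof}
The map $\nabla\omega$ is a diffeomorphism on a neighborhood of $\supp m$. Let $\xi(\cdot)$ be its inverse, and let $L=\nabla\omega(\supp m)$. Choose a real $\varphi\in C_{c}^{\infty}(\R^{d})$ that equals $x\cdot\xi(x)-\omega(\xi(x))$ near $L$. There we have $\nabla\varphi=\xi$ and $\varphi''=\omega''(\xi)^{-1}$.

Let $k_{t}$ be the convolution kernel of $P_{t}$, and fix an integer $N>2d$. Stationary phase with parameters \cite[Theorems 7.7.1 and 7.7.6]{Hormander83} gives, for $t\geq1$,
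\[
 k_{t}(tx)=t^{-d/2}e^{2\pi it\varphi(x)}\alpha_{t}(x)+O\big(t^{-N}\br{x}^{-N}\big).
\]
The functions $\alpha_{t}$ are supported in $L$, are bounded in each $C^{k}$ uniformly in $t$, and satisfy
\[
 |\alpha_{t}|=|m(\xi)||\det\omega''(\xi)|^{-1/2}+O(t^{-1})\qquad\text{on }L.
\]
By Young's inequality, the remainder contributes $O(t^{d-N})=o(t^{-d\theta})$ to the operator norm.

The pairs $(\varphi(x-y),\alpha_{t}(x-y))$ are $K$-admissible with $K$ independent of $t$. Indeed, (A2) holds because the inverse of $\nabla\varphi$ is the Lipschitz map $\nabla\omega$. After dilating both variables by $t$, the main term has norm $t^{2d/q-d/2}\|T_{t}\|_{p\to q}$, where $T_{t}$ is the operator of this pair with $\lambda=t$. Theorem \ref{thm:main} gives the stated limit.
\end{proof}

Table \ref{tab:dispersive} lists four standard cases.

\begin{table}[htbp]
\centering
\small
\renewcommand{\arraystretch}{1.35}
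\begin{tabular}{llll}
\hline
equation & $\omega(\xi)$ & condition & $\lim t^{d\theta}\|P_{t}\|_{p\to q}$\\
\hline
Schr\"odinger & $\frac12|\xi|^{2}$ & none & $B_{p}^{d}\sup|m|$\\
Klein--Gordon & $\br{\xi}$ & none & $B_{p}^{d}\sup|m|\br{\xi}^{(d+2)\theta}$\\
fractional & $|\xi|^{\beta}$, $0<\beta\neq1$ & $0\notin\supp m$ & $B_{p}^{d}(\beta^{d}|\beta-1|)^{-\theta}\sup|m||\xi|^{d(2-\beta)\theta}$\\
Airy, $d=1$ & $\frac13\xi^{3}$ & $\supp m\subset(0,\infty)$ & $B_{p}\sup|m|(2\xi)^{-\theta}$\\
\hline
\end{tabular}
\medskip
\caption{Sharp large-time dispersive constants.}
\label{tab:dispersive}
\end{table}

\subsection{The pendulum}
Let $d=1$ and $V(x)=-\cos x$, and take $t_{0}<\pi$. Since $V''\leq1$, Sturm comparison in \eqref{eq:Jacobi} gives $Z(t)\geq\sin t$. Equality holds for the path at rest at the origin, so $J(t)=t/\sin t$. For $0<t\leq t_{0}$, Corollary \ref{cor:Schr} gives, as $\hbar\to0$,
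\[
 \|U_{\hbar}(t)\|_{p\to q}\sim B_{p}(2\pi\hbar\sin t)^{-\theta},\qquad
 \mathcal H(U_{\hbar}(t))=\log(\pi e\hbar\sin t)+o(1).
\]

\subsection{A phase without injectivity}\label{subsec:counter}
Let $d=1$ and $\Phi(x,y)=xy^{2}$. Let $a$ be even in $y$, with compact support in $\{y\neq0\}$. Then $\Phi_{xy}\neq0$ on $\supp a$, but $\Phi_{x}(x,\cdot)$ is two-to-one.

Let $T_{\lambda}^{+}$ be the operator with amplitude $a1_{\{y>0\}}$. We have $T_{\lambda}f=T_{\lambda}^{+}(f+f(-\,\cdot))$, and
\[
 \|f+f(-\,\cdot)\|_{L^{p}(0,\infty)}\leq2^{1/q}\|f\|_{p},
\]
with equality for even $f$. Hence $\|T_{\lambda}\|_{p\to q}=2^{1/q}\|T_{\lambda}^{+}\|_{p\to q}$. By Lemma \ref{lem:classes}(i), Theorem \ref{thm:main} applies to $T_{\lambda}^{+}$, and so
\[
 \lim_{\lambda\to\infty}\lambda^{1/q}\|T_{\lambda}\|_{p\to q}=2^{1/q}B_{p}M_{p}.
\]
Thus, for $p>1$, nondegeneracy of $\Phi_{xy}$ alone cannot replace (A2) in Theorem \ref{thm:main}.

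\end{document}
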